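\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[capitalize]{cleveref}
\newcounter{alph}
\newtheorem{theo}[alph]{Theorem}
\newtheorem{coro}[alph]{Corollary}
\renewcommand{\thealph}{\Alph{alph}}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{asu}[equation]{Assumption}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\ve{\varepsilon}
\def\vf{\varphi}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[$L^p$-spectra]
{The $L^p$-spectrum of Schr\"odinger operators over geometrically finite orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $L^p$-spectrum of geometrically finite hyperbolic orbifolds
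of infinite volume, with cusps of any rank,
and extend the result to Schr\"odinger operators on vector bundles
in pinched negative curvature.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The heat semigroup of a complete Riemannian manifold acts on each of the spaces $L^p$,
and the dependence of the spectrum of its generator on $p$
reflects the geometry of the manifold at infinity.
There is no such dependence if the Ricci curvature is bounded from below
and the volume grows uniformly subexponentially \cite{Sturm}.
In negative curvature, the spectrum leaves the real line.
If $X$ is a real, complex, quaternionic, or octonionic hyperbolic space
and $\lambda_0$ is the bottom of its $L^2$-spectrum,
then the $L^p$-spectrum of the Laplacian $\Delta_0$ on functions on $X$ is the parabolic region
\begin{align}\label{parab}
	P_p = \big\{ \lambda_0+\zeta^2 \;\big|\; \zeta\in\C,\
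	|\operatorname{Im}\zeta|\le|1-2/p|\sqrt{\lambda_0} \big\}.
\end{align}
This is due to Davies, Simon, and Taylor \cite{DST} in the real case
and to Taylor \cite{Taylor} in general.

In their article of 1988, Davies, Simon, and Taylor also studied quotients
of real hyperbolic spaces by geometrically finite groups.
They showed that the $L^p$-spectrum of a non-compact such quotient
consists of $P_p$ and finitely many eigenvalues,
provided that the quotient has finite volume or has no cusps.
This leaves open the general geometrically finite case,
where cusps and infinite volume occur together.
Our first result settles that case, for all hyperbolic spaces.
We write $\spec_p$ for the $L^p$-spectrum and $p'$ for the exponent conjugate to $p$.

\begin{theo}\label{main}
Let $O=\Gamma\backslash X$ be a geometrically finite quotient of infinite volume
of a hyperbolic space $X$,
and let $\Sigma$ be the set of $L^2$-eigenvalues of $\Delta_0$ on $O$ in $[0,\lambda_0)$.
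Then, for all $1\le p\le\infty$,
\begin{align*}
	\spec_p(\Delta_0,O) = P_p\cup\Sigma.
\end{align*}
An $L^2$-eigenfunction with eigenvalue $\lambda$ belongs to $L^p(O)$
whenever $\lambda<4\lambda_0/pp'$.
\end{theo}

The set $\Sigma$ is finite, by Lax and Phillips \cite{LaxPhillips} in the real case
and by Li \cite{Li} in general.
The point of \cref{main} is that there is no condition on the dimension,
on the ranks of the cusps, or on their holonomy.

For finite volume, the result of Davies, Simon, and Taylor was extended
to quotients of the other hyperbolic spaces by Taylor \cite[Proposition 3.3]{Taylor}
and Weber \cite{Weber}.
For infinite volume, the absence of cusps is still assumed in the recent work
of Siasos \cite{Siasos} on differential forms, to which we return below.
We have not found \cref{main} in the literature.
We make no claim of novelty, however, for real hyperbolic manifolds of dimension two or three,
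where the cusps are accessible to explicit computation.

The symmetry of $X$ turns out to be needed only for the computation of \eqref{parab}.
Let $X$ be a complete and simply connected Riemannian manifold of dimension $m\ge2$
with sectional curvature $-1\le K\le-a^2<0$,
and let $\Gamma$ be a discrete group of isometries of $X$.
Geometric finiteness of the orbifold $O=\Gamma\backslash X$ is understood
in the sense of Bowditch \cite{Bowditch}.
Consider a Riemannian vector bundle $E$ over $X$ with a metric connection $\nabla$
and a Schr\"odinger operator
\begin{align*}
	A = \nabla^*\nabla+V,
\end{align*}
where the smooth symmetric potential $V$ is bounded from below.
Suppose that the action of $\Gamma$ lifts to $E$ and preserves metric, connection, and potential.
Then $A$ acts on the complexified spaces of $L^p$-sections over $X$ and over $O$.
Denote by $\spec_{p,\ess}(A,O)$ the set of $\lambda\in\C$
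such that $A-\lambda$ is not a Fredholm operator on $L^p(O,E)$.

\begin{theo}\label{mainb}
Let $O$ be geometrically finite, $1\le p\le\infty$, and $\lambda\in\C\setminus\spec_p(A,X)$.
Then the kernel of $A-\lambda$ in $L^q(O,E)$ is finite dimensional
and is the same for all $q$ between $p$ and $p'$, endpoints included.
For these $q$,
\begin{align*}
	L^q(O,E) = \ker(A-\lambda)\oplus\im(A-\lambda).
\end{align*}
In particular, $\spec_{p,\ess}(A,O)\subseteq\spec_p(A,X)$, and
\begin{align*}
	\spec_p(A,O)\setminus\spec_p(A,X) = \spec_2(A,O)\setminus\spec_p(A,X)
\end{align*}
consists of isolated eigenvalues of finite multiplicity.
\end{theo}

Following \cite{BP1}, call $A$ \emph{uniform} if some group of automorphisms of $E$,
which preserves metric, connection, and potential,
induces a cocompact action by isometries on $X$.
This holds for the Hodge Laplacians if $X$ is symmetric or covers a closed manifold.

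\begin{theo}\label{mainc}
If $O$ is geometrically finite of infinite volume and $A$ is uniform,
then, for all $1\le p\le\infty$,
\begin{align*}
	\spec_{p,\ess}(A,O) &= \spec_p(A,X), \\
	\spec_p(A,O) &= \spec_p(A,X)\cup\spec_2(A,O).
\end{align*}
\end{theo}

For $p=2$ and under a bound on the covariant derivative of the curvature tensor,
the assertions about essential spectra in Theorems \ref{mainb} and \ref{mainc}
are due to Ballmann and Polymerakis \cite[Corollary E]{BP1}.
For $p\ne2$, the spectrum is no longer controlled by quadratic forms or by the spectral theorem.
Moreover, if $O$ has cusps and infinite volume,
then no space $L^p(O)$ is contained in another one.

\subsection{Consequences for differential forms}\label{forms}
Let $X$ be the real hyperbolic space of dimension $n+1$ and curvature $-1$,
and let $\Delta_k$ be the Hodge Laplacian on $k$-forms.
With $\kappa=\min(k,n+1-k)$, put
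\begin{align*}
	Q_{p,k} = \big\{ (n/2-\kappa)^2+\zeta^2 \;\big|\; \zeta\in\C,\
	|\operatorname{Im}\zeta|\le n|1/p-1/2| \big\}.
\end{align*}
Charalambous and Lu \cite[Theorem 1.2]{CharalambousLu} proved that, for $1\le p\le\infty$,
\begin{align}\label{clu}
	\spec_p(\Delta_k,X) =
	\begin{cases}
	Q_{p,k} &\text{if $2k\ne n+1$}, \\
	Q_{p,k}\cup\{0\} &\text{if $2k=n+1$}.
	\end{cases}
\end{align}

\begin{coro}\label{maind}
Let $O$ be a geometrically finite real hyperbolic orbifold of dimension $n+1$ and infinite volume.
\begin{enumerate}
\item
For all $k$ and $p$, we have $\spec_p(\Delta_k,O)=Q_{p,k}\cup\spec_2(\Delta_k,O)$.
If $p\ne2$, then only finitely many points of this set lie outside $Q_{p,k}$,
and they are $L^2$-eigenvalues.
\item
If $\kappa<n/2$, then $\Delta_k$ is a Fredholm operator on $L^p$ if and only if
\begin{align*}
	\kappa/n < 1/p < 1-\kappa/n.
\end{align*}
In this range, its kernel is the space of square-integrable harmonic $k$-forms,
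and this space is a complement of its image.
\end{enumerate}
\end{coro}

Siasos \cite[Theorem 1.2]{Siasos} obtained the first formula under three further hypotheses:
there are no cusps, $2k\ne n+1$, and there are only finitely many isolated $L^2$-eigenvalues.

\subsection{Remarks on the proofs}
We compare $A$ over $O$ directly with $A$ over $X$.
The $L^p$-integrability of eigenfunctions is a consequence of this comparison,
and no model for the cusps is used.
The comparison rests on cutoff functions with small Lipschitz constants and amenable stabilizers.
Cutoff functions adapted to the ends of $O$ were used in $L^2$ by Li \cite{Li}
and by Ballmann and Polymerakis \cite{BP1,BP2}.
From the latter articles we take the device of composing functions on the convex core
with the nearest point projection.

The other ingredients also have well known precursors.
\cref{transfer} is an instance of transference \cite{CoifmanWeiss};
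compare with \cite[Propositions 4.12 and 4.13]{Polymerakis} for $p=2$.
The argument in \cref{interpol} goes back to Hempel and Voigt \cite{HempelVoigt}.
Localization in $L^p$ by slowly varying functions is familiar
from the theory of limit operators \cite{SpakulaWillett},
and the exponential weights in \cref{decay} are used as by Agmon \cite{Agmon}.

Adding a constant to $V$ translates all spectra by that constant.
In the general arguments below, we therefore suppose that $V\ge0$.

\section{Preparations}\label{secpre}

We fix an origin $o\in X$ and set $r(x)=d(x,\Gamma o)$.
The function $r$ is $\Gamma$-invariant, has Lipschitz constant one, and is proper on $O$.
In polar coordinates about any point of $X$, the volume density at radius $s$ is at most
\begin{align}\label{density}
	\sinh(s)^{m-1} \le \min(1,s)^{m-1}e^{(m-1)s}.
\end{align}

\subsection{Invariant sections}
For a subgroup $\Gamma'\subseteq\Gamma$ and $1\le q\le\infty$,
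let $L^q(\Gamma')$ be the space of $\Gamma'$-invariant measurable sections $u$ of $E\otimes\C$
whose $L^q$-norm $\|u\|_{q,\Gamma'}$ over a Borel fundamental domain of $\Gamma'$ is finite.
Thus $L^q(\Gamma)=L^q(O,E)$, and we abbreviate its norm by $\|u\|_q$.
For the trivial subgroup, we write $L^q(X)$ and $\|u\|_{q,X}$.
Since $\Gamma$ acts freely outside a null set,
\begin{align}\label{unfold}
	\int_{\Gamma'\backslash X}f = \int_O\sum_{\gamma\in\Gamma'\backslash\Gamma}f\circ\gamma
\end{align}
for every $\Gamma'$-invariant measurable function $f\ge0$.

\begin{lem}\label{schur}
Let $w\colon[0,\infty)\to[0,\infty]$ be measurable
with $\int_Xw(d(x,y))\,dy\le c$ for all $x\in X$.
Then any $\Gamma'$-invariant kernel, whose norm at $(x,y)$ is at most $w(d(x,y))$,
defines an operator of norm at most $c$ on $L^q(\Gamma')$, for all $1\le q\le\infty$.
\end{lem}

\begin{proof}
The case $q=\infty$ is clear.
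For $q<\infty$ and a fundamental domain $D$ of $\Gamma'$,
H\"older's inequality bounds the $q$-th power of the norm of the image of $u$ by
\begin{align*}
	c^{q-1}\int_D\int_Xw(d(x,y))|u(y)|^q\,dy\,dx.
\end{align*}
The integrand is invariant under the diagonal action of $\Gamma'$,
and $D\times X$ and $X\times D$ are both fundamental domains for that action.
Integrating over the second one gives the bound $c^q\|u\|_{q,\Gamma'}^q$.
\end{proof}

\subsection{Heat kernel and resolvent}
Let $h_t(x,y)$ be the heat kernel of $A$ over $X$.
It is smooth and, since $V\ge0$, dominated by the scalar heat kernel \cite[Chapter VII]{Gueneysu}.
Since $K\le0$, the latter is dominated by the Euclidean one \cite{DGM}.
Hence
\begin{align}\label{gauss}
	|h_t(x,y)| \le e_t(d(x,y)),
	\quad\text{where}\quad
	e_t(s) = (4\pi t)^{-m/2}e^{-s^2/4t}.
\end{align}
From \eqref{density} and the inequality $ms\le s^2/8t+2m^2t$, we get
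\begin{align}\label{moment}
	\int_Xe_t(d(x,y))e^{d(x,y)}\,dy \le 2^{m/2}e^{2m^2t}.
\end{align}
Integration against $h_t$ acts on each $L^q(\Gamma')$
and is the heat semigroup $e^{-tA}$ of $\Gamma'\backslash X$.
As usual, $-A$ is defined on $L^q(\Gamma')$ as the generator of this semigroup if $q<\infty$
and by transposition from $L^1(\Gamma')$ if $q=\infty$.

Set $b=2m^2+2^{m/2}$.
On each of the spaces $L^q(\Gamma')$, the resolvent
\begin{align*}
	T = (A+b)^{-1}
\end{align*}
is given by the same kernel $\int_0^\infty e^{-bt}h_t(x,y)\,dt$.
The norm of this kernel is at most $g(d(x,y))$, where $g=\int_0^\infty e^{-bt}e_t\,dt$.
By \eqref{moment},
\begin{align}\label{green}
	\int_Xg(d(x,y))e^{d(x,y)}\,dy \le 1
	\quad\text{for all $x\in X$}.
\end{align}
For $q<\infty$, we identify the dual of $L^q(\Gamma')$ with $L^{q'}(\Gamma')$
by the complex bilinear pairing.
The transpose of $T$ is then again $T$.
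In particular, spectra and essential spectra are the same for $q$ and $q'$.

The point $-b$ belongs to none of the spectra.
For $\lambda\ne-b$ and $z=1/(\lambda+b)$, we have
\begin{align}\label{mapping}
	T-z = -z(A-\lambda)T,
\end{align}
and $T-z$ and $A-\lambda$ have the same kernel and the same image.
It is therefore enough to study the bounded operators $T-z$ with $z\ne0$.

\begin{lem}\label{compact}
For all $R>0$ and $1\le q\le\infty$, the operator $1_{\{r\le R\}}T$ is compact on $L^q(\Gamma)$.
\end{lem}

\begin{proof}
Choose a continuous function $\theta\colon[0,\infty)\to[0,1]$
which equals one on $[0,1]$ and zero on $[2,\infty)$.
Let $T_j$ be the operator with kernel
\begin{align*}
	\theta(d(x,y)/j)\int_{1/j}^je^{-bt}h_t(x,y)\,dt.
\end{align*}
By \eqref{moment}, \eqref{green}, and \cref{schur}, $T_j\to T$ in norm.
The kernel of $T_j$ is continuous and vanishes for $d(x,y)\ge2j$.
Hence $T_j$ maps the unit ball of $L^q(\Gamma)$ to a family of sections
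which is bounded and equicontinuous on $\bar B_R(o)$.
By the Arzel\`a--Ascoli theorem, $1_{\{r\le R\}}T_j$ is compact.
\end{proof}

\subsection{Intermediate exponents}

\begin{lem}\label{interpol}
Let $1\le p\le2$ and $z\ne0$, and suppose that $T-z$ is invertible on $L^p(X)$.
Then it is invertible on $L^q(X)$ for all $q\in[p,p']$,
and the norms of the inverses have a common bound $c_0$.
\end{lem}

\begin{proof}
By transposition, $T-z$ is invertible on $L^{p'}(X)$.
We show that the two inverses agree on $L^p(X)\cap L^{p'}(X)$.
For $j>m/2$, the kernel
\begin{align*}
	\frac1{(j-1)!}\int_0^\infty t^{j-1}e^{-bt}h_t(x,y)\,dt
\end{align*}
of $T^j$ is bounded, by \eqref{gauss},
and is integrable in $y$, uniformly in $x$, by \eqref{moment}.
Hence $T^j$ maps $L^p(X)$ to $L^p(X)\cap L^\infty(X)\subseteq L^{p'}(X)$.
If $f\in L^p(X)\cap L^{p'}(X)$ and $u\in L^p(X)$ solves $(T-z)u=f$, then
\begin{align*}
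	z^ju = T^ju-\sum_{i=0}^{j-1}z^{j-1-i}T^if \in L^{p'}(X).
\end{align*}
Thus $u$ is also the solution in $L^{p'}(X)$.
By the Riesz--Thorin theorem, the common inverse extends to $L^q(X)$ for $p<q<p'$,
with a bound independent of $q$.
The extension inverts $T-z$, since it does so on the dense subspace $L^p(X)\cap L^{p'}(X)$.
\end{proof}

\subsection{Amenable subgroups}

\begin{lem}\label{transfer}
Let $1\le q\le\infty$, and suppose that $\|v\|_{q,X}\le c_0\|(T-z)v\|_{q,X}$ for all $v\in L^q(X)$.
If $\Gamma'\subseteq\Gamma$ is amenable, then
\begin{align*}
	\|u\|_{q,\Gamma'} \le c_0\|(T-z)u\|_{q,\Gamma'}
	\quad\text{for all $u\in L^q(\Gamma')$}.
\end{align*}
\end{lem}

\begin{proof}
Since $L^\infty(\Gamma')$ is isometrically contained in $L^\infty(X)$, we may suppose that $q<\infty$.
Let $D$ be a fundamental domain of $\Gamma'$.
For a non-empty finite set $F\subseteq\Gamma'$, let $\chi$ be the characteristic function of $FD$.
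Applying the hypothesis to $\chi u$, we obtain
\begin{align}\label{folner}
	\|u\|_{q,\Gamma'}
	\le c_0\|(T-z)u\|_{q,\Gamma'} + c_0|F|^{-1/q}\|[T,\chi]u\|_{q,X}.
\end{align}
By \eqref{green} and H\"older's inequality,
\begin{align*}
	\|[T,\chi]u\|_{q,X}^q
	&\le \int_X\int_Xg(d(x,y))|\chi(x)-\chi(y)||u(y)|^q\,dx\,dy \\
	&= \int_D|u(y)|^q\int_Xg(d(x,y))
	\sum_{\gamma\in\Gamma'}|\chi(\gamma x)-\chi(\gamma y)|\,dx\,dy.
\end{align*}
For $y\in D$ and $x\in\delta D$ with $\delta\in\Gamma'$,
the sum equals $|F\delta^{-1}\triangle F|\le2|F|$.
Let $F$ run through a right F\o lner sequence of $\Gamma'$.
Then the last term in \eqref{folner} tends to zero, by dominated convergence.
\end{proof}

\section{On the Fredholm property}\label{secfred}

In this section and the next, the geometry of $O$ at infinity enters \cref{mainb}
only through the following condition.

\begin{asu}\label{asu}
There is an integer $N\ge1$ with the following property.
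For every $\ve>0$, there are a number $R>0$,
a countable $\Gamma$-set $I$ with amenable stabilizers $\Gamma_i$,
and functions $\vf_i\colon X\to[0,1]$, $i\in I$, such that
\begin{enumerate}
\item $\vf_{\gamma i}(\gamma x)=\vf_i(x)$ for all $\gamma\in\Gamma$, $i\in I$, and $x\in X$;
\item each $\vf_i$ has Lipschitz constant $\ve$;
\item at each point of $X$, at most $N$ of the $\vf_i$ are non-zero;
\item at each point of $\{r>R\}$, at least one $\vf_i$ equals one.
\end{enumerate}
\end{asu}

We verify \cref{asu} for geometrically finite orbifolds in \cref{seccut}.
Until the end of \cref{subdecay}, we fix $1\le p\le2$ and $z\ne0$
such that $T-z$ is invertible on $L^p(X)$.

\begin{thm}\label{apriori}
There are $R>0$ and $c_1\ge1$ such that
\begin{align*}
	\|u\|_q \le c_1\big(\|(T-z)u\|_q+\|1_{\{r\le R\}}u\|_q\big)
\end{align*}
for all $q\in[p,p']$ and $u\in L^q(\Gamma)$.
\end{thm}

\begin{proof}
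Let $c_0$ be the constant in \cref{interpol},
and choose $R$, $I$, and $(\vf_i)$ as in \cref{asu} for $\ve=1/(4Nc_0)$.
Let $J\subseteq I$ be a set of representatives of the $\Gamma$-orbits.

Consider a family $(f_i)_{i\in I}$ of non-negative measurable functions on $X$
with $f_{\gamma i}(\gamma x)=f_i(x)$.
Denote by $\|(f_i)\|$ the $\ell^q$-norm of the numbers $\|f_i\|_{q,\Gamma_i}$, $i\in J$.
As $\gamma$ runs through $\Gamma_i\backslash\Gamma$,
the point $\gamma^{-1}i$ runs once through the orbit of $i$.
Hence \eqref{unfold} gives
\begin{align}\label{family}
	\|(f_i)\| = \Big\|\Big(\sum_{i\in I}f_i^q\Big)^{1/q}\Big\|_q
	\le \Big\|\sum_{i\in I}f_i\Big\|_q,
\end{align}
with suprema in place of $\ell^q$-norms if $q=\infty$.
In particular, for all $v\in L^q(\Gamma)$,
\begin{align}\label{frame}
	\|1_{\{r>R\}}v\|_q \le \|(|\vf_iv|)\| \le N\|v\|_q.
\end{align}

For any two points $x,y\in X$, at most $2N$ of the differences $\vf_i(x)-\vf_i(y)$ are non-zero.
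Therefore
\begin{align*}
	\sum_{i\in I}|[T,\vf_i]u|(x) \le 2N\ve\int_Xg(d(x,y))\,d(x,y)\,|u(y)|\,dy.
\end{align*}
By \eqref{family}, \eqref{green}, and \cref{schur}, it follows that
\begin{align}\label{commut}
	\|(|[T,\vf_i]u|)\| \le 2N\ve\|u\|_q.
\end{align}

Now $\vf_iu\in L^q(\Gamma_i)$, and $\Gamma_i$ is amenable.
Thus \cref{transfer} yields
\begin{align*}
	\|\vf_iu\|_{q,\Gamma_i}
	\le c_0\|\vf_i(T-z)u\|_{q,\Gamma_i} + c_0\|[T,\vf_i]u\|_{q,\Gamma_i}.
\end{align*}
Taking the $\ell^q$-norm over $J$ and using \eqref{frame} and \eqref{commut}, we arrive at
\begin{align*}
	\|1_{\{r>R\}}u\|_q \le c_0N\|(T-z)u\|_q + \tfrac12\|u\|_q.
\end{align*}
The assertion follows with $c_1=2\max(1,c_0N)$.
\end{proof}

\begin{cor}\label{fredholm}
For all $q\in[p,p']$, $T-z$ is a Fredholm operator on $L^q(\Gamma)$.
Its image is the annihilator of the kernel of $T-z$ in $L^{q'}(\Gamma)$.
\end{cor}

\begin{proof}
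Substituting $u=z^{-1}(Tu-(T-z)u)$ in the last term of \cref{apriori}, we get
\begin{align*}
	\|u\|_q \le c_2\big(\|(T-z)u\|_q+\|1_{\{r\le R\}}Tu\|_q\big)
\end{align*}
for some constant $c_2$.
Since $1_{\{r\le R\}}T$ is compact, $T-z$ has finite dimensional kernel and closed image.
This holds for $q$ and for $q'$.
Both assertions now follow from the closed range theorem,
applied to $T-z$ on $L^q(\Gamma)$ if $q<\infty$ and on $L^1(\Gamma)$ if $q=\infty$.
\end{proof}

\section{Locating the spectrum}\label{secspec}

\subsection{Decay of eigensections}\label{subdecay}
For $q\in[p,p']$, let $\mathcal N_q$ be the kernel of $T-z$ in $L^q(\Gamma)$.
We set $\eta=1/(2c_1)$, with $c_1$ as in \cref{apriori}.
It is essential that $\eta$ does not depend on $q$.

\begin{lem}\label{decay}
If $q\in[p,p']$ and $u\in\mathcal N_q$, then $e^{\eta r}u\in L^q(\Gamma)$.
\end{lem}

\begin{proof}
Let $w=\eta\min(r,j)$ and $v=e^wu\in L^q(\Gamma)$.
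Since $Tu=zu$, we have
\begin{align*}
	(T-z)v = (T-e^wTe^{-w})v.
\end{align*}
With $s=d(x,y)$, the kernel of the operator on the right has norm at most
\begin{align*}
	g(s)(e^{\eta s}-1) \le \eta g(s)e^s,
\end{align*}
by the convexity of the exponential function.
Hence $\|(T-z)v\|_q\le\eta\|v\|_q$, by \eqref{green} and \cref{schur}.
Now \cref{apriori} gives $\|v\|_q\le2c_1e^{\eta R}\|u\|_q$, and we let $j\to\infty$.
\end{proof}

\begin{lem}\label{pointwise}
If $q\in[p,p']$ is finite and $u\in\mathcal N_q$,
then $e^{(\eta-m/q)r}u$ is bounded.
\end{lem}

\begin{proof}
We write $c$ for constants which may depend on $u$ and $q$, but not on the points $x,y\in X$.
By \eqref{density}, $\int_Xe^{-md(x,y)}\,dx\le c$.
The balls $B_1(\gamma o)$, $\gamma\in\Gamma$, all have the same volume
and overlap with bounded multiplicity.
Comparing sum and integral, we get
\begin{align}\label{poincare}
	\sum_{\gamma\in\Gamma}e^{-md(\gamma o,y)} \le c.
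\end{align}

With $\lambda=1/z-b$, we have $Au=\lambda u$ and hence $u=e^\lambda e^{-A}u$.
Put $f=e^{\eta r}|u|$, a function in $L^q(O)$ by \cref{decay}.
By \eqref{gauss}, \eqref{density}, and H\"older's inequality,
\begin{align*}
	e^{\eta r(x)}|u(x)|
	&\le c\int_Xe_1(d(x,y))e^{d(x,y)}f(y)\,dy \\
	&\le c\Big(\int_Xe^{-md(x,y)}f(y)^q\,dy\Big)^{1/q}.
\end{align*}
Replacing $x$ by a translate, we may suppose that $d(x,o)=r(x)$.
The last integral is then at most
\begin{align*}
	e^{mr(x)}\int_Xe^{-md(o,y)}f(y)^q\,dy \le ce^{mr(x)}\|f\|_q^q,
\end{align*}
by \eqref{unfold} and \eqref{poincare}.
\end{proof}

\begin{prop}\label{kernels}
The space $\mathcal N_q$ does not depend on $q\in[p,p']$.
\end{prop}

\begin{proof}
It suffices to show that $\mathcal N_q\subseteq L^s(\Gamma)$
whenever $s\in[p,p']$ and
\begin{align*}
	0 < \theta := |1/s-1/q| \le \eta/m.
\end{align*}
Indeed, $T$ is given by the same kernel on both spaces,
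and any two exponents in $[p,p']$ are connected by finitely many such steps.

Let $u\in\mathcal N_q$.
By \eqref{density} and \eqref{unfold}, $e^{-mr}$ is integrable over $O$.
If $s<q$, then H\"older's inequality and \cref{decay} give
\begin{align*}
	\|u\|_s \le \|e^{\eta r}u\|_q\,\|e^{-\eta r}\|_{1/\theta} < \infty.
\end{align*}
If $s>q$, put $t=q/s\in[0,1)$.
Then $(1-t)/q=\theta$ and
\begin{align*}
	|u| = \big(e^{\eta r}|u|\big)^t\,\big(e^{(\eta-m/q)r}|u|\big)^{1-t}\,e^{(m\theta-\eta)r}.
\end{align*}
The first factor is in $L^s(O)$, by \cref{decay}.
The second is bounded, by \cref{pointwise}, and the third is at most one.
\end{proof}

\begin{proof}[Proof of \cref{mainb} under \cref{asu}]
The statement is symmetric in $p$ and $p'$, so we may suppose that $p\le2$.
We may also suppose that $\lambda\ne-b$.
By \eqref{mapping}, the above results apply to $z=1/(\lambda+b)$.
By \cref{fredholm} and \cref{kernels},
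the kernel $\mathcal N$ of $A-\lambda$ in $L^q(\Gamma)$ is finite dimensional
and independent of $q\in[p,p']$, and the image of $A-\lambda$ is its annihilator.

If $\mathcal N=0$, then $A-\lambda$ is invertible for all these $q$.
Otherwise $\lambda$ is real, since $A$ is self-adjoint on $L^2(\Gamma)$.
Then $\mathcal N$ is invariant under complex conjugation,
so that the bilinear pairing is non-degenerate on $\mathcal N$.
Hence $\mathcal N$ is a complement of its annihilator.

It follows that the $L^p$-spectrum and the $L^2$-spectrum of $A$ over $O$
agree on the open set $\C\setminus\spec_p(A,X)$.
Their points in that set are isolated,
since the self-adjoint operator $A$ on $L^2(\Gamma)$ has no essential spectrum there.
\end{proof}

\subsection{Orbifolds of infinite volume}
Let $\Omega$ be the domain of discontinuity of $\Gamma$ in the ideal boundary of $X$.
Recall that $\Gamma$ acts properly discontinuously on $X\cup\Omega$.
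The convex core of a geometrically finite orbifold has finite volume \cite[Section 5]{Bowditch},
and it is all of $O$ if $\Omega=\emptyset$.
Hence $\Omega\ne\emptyset$ in the situation of \cref{mainc}.
The following is the $L^p$-version of \cite[Proposition A]{BP1}.

\begin{prop}\label{lower}
If $\Omega\ne\emptyset$ and $A$ is uniform,
then $\spec_p(A,X)\subseteq\spec_{p,\ess}(A,O)$ for all $1\le p\le\infty$.
\end{prop}

\begin{proof}
A non-trivial element of $\Gamma$ with a fixed point in $\Omega$ has finite order.
It therefore fixes a point of $X$, and its fixed points at infinity form a proper subsphere.
By Baire's theorem, some point of $\Omega$ has trivial stabilizer.
Intersecting a small neighborhood of that point with $X$, we obtain an open set $W$
which is disjoint from its non-trivial $\Gamma$-translates
and contains balls of arbitrarily large radius.
The latter property persists if a bounded set is removed from $W$.

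Let $p\le2$ and $z\ne0$, and suppose that $T-z$ is not invertible on $L^p(X)$.
Then it fails to be bounded from below on $L^q(X)$, for $q=p$ or for $q=p'$.
Thus there are unit vectors $v_j\in L^q(X)$ with $(T-z)v_j\to0$.
If $\chi$ is a bounded function with Lipschitz constant $\ve$,
then $\|[T,\chi]\|\le\ve$, by \eqref{green} and \cref{schur}.
Cutting off slowly on large balls and normalizing again,
we may therefore suppose that each $v_j$ has compact support.
This step is also valid for $q=\infty$.

Since $A$ is uniform, we can translate the $v_j$ without changing $\|(T-z)v_j\|_{q,X}$
in such a way that the $j$-neighborhoods of their supports
are pairwise disjoint and contained in $W$.
Then the sections $u_j=\sum_{\gamma\in\Gamma}\gamma v_j$
are unit vectors in $L^q(\Gamma)$ with pairwise disjoint supports.

Write $T=T'+T''$, where $T'$ and $T''$ are given by the restrictions of the kernel of $T$
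to $\{d<j\}$ and $\{d\ge j\}$, respectively.
By \eqref{green}, $T''$ has norm at most $e^{-j}$ on $L^q(X)$ and on $L^q(\Gamma)$.
Furthermore, $(T'-z)v_j$ vanishes outside $W$,
and $(T'-z)u_j$ is the sum of its translates.
Hence
\begin{align*}
	\|(T-z)u_j\|_q \le \|(T-z)v_j\|_{q,X}+2e^{-j} \to 0.
\end{align*}
If $T-z$ were a Fredholm operator on $L^q(\Gamma)$,
then $(u_j)$ would have a convergent subsequence.
This is impossible, since $\|u_i-u_j\|_q\ge1$ for $i\ne j$.
By transposition, $T-z$ is a Fredholm operator neither for $p$ nor for $p'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainc} under \cref{asu}]
\cref{mainc} is the combination of \cref{mainb} and \cref{lower}.
In the situation of \cref{main}, $\Delta_0$ is uniform and $\spec_p(\Delta_0,X)=P_p$.
The case $p=2$ of \cref{mainc} gives $\spec_2(\Delta_0,O)=\Sigma\cup[\lambda_0,\infty)$.
Since
\begin{align*}
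	P_p\cap\R = [4\lambda_0/pp',\infty) \supseteq [\lambda_0,\infty),
\end{align*}
the formula for $\spec_p(\Delta_0,O)$ follows from \cref{mainc}
and the assertion about eigenfunctions from \cref{mainb}.
\end{proof}

\begin{proof}[Proof of \cref{maind} under \cref{asu}]
Set $\delta_k=(n/2-\kappa)^2$.
By \eqref{clu} and \cref{mainc}, the essential $L^2$-spectrum of $\Delta_k$ over $O$
is $[\delta_k,\infty)$, with $0$ added if $2k=n+1$.
The formula in (1) now follows from \eqref{clu} and \cref{mainc}.

For $p\ne2$, the real points outside $Q_{p,k}$ are those below
\begin{align}\label{vertex}
	\delta_k-n^2(1/p-1/2)^2 < \delta_k.
\end{align}
Thus the points of the spectrum outside $Q_{p,k}$ can accumulate only at $0$,
and only if $2k=n+1$.
In that case, let $u\ne0$ be an $L^2$-eigenform with positive eigenvalue.
Then $du$ or $d^*u$ is a non-zero $L^2$-eigenform with the same eigenvalue.
The essential spectrum in the degrees $k\pm1$ begins at $1/4$,
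so there is no accumulation at $0$.
Hence all points in question are isolated in the $L^2$-spectrum, which proves (1).

Finally, for $\kappa<n/2$, the left side of \eqref{vertex} is positive
exactly if $\kappa/n<1/p<1-\kappa/n$.
Hence (2) follows from Theorems \ref{mainb} and \ref{mainc} with $\lambda=0$.
\end{proof}

\section{On cutoff functions}\label{seccut}

It remains to prove \cref{asu} when $O$ is geometrically finite.
Elementary discrete groups of isometries of $X$ are virtually nilpotent
\cite[Sections 3.1 and 4]{Bowditch} and hence amenable.
For them, the single function $\vf=1$ has all the required properties.
We may therefore suppose that $\Gamma$ is not elementary.
Then the closed convex hull $C\subseteq X$ of the limit set of $\Gamma$ is not empty.

\subsection{Functions on the convex hull}
Fix $\mu>0$ below the Margulis constant of $X$.
For $x\in X$, let $\Gamma_\mu(x)$ be the group generated by the $\gamma\in\Gamma$
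with $d(x,\gamma x)<\mu$.
The thin part
\begin{align*}
	\T = \{ x\in X \mid \text{$\Gamma_\mu(x)$ is infinite} \}
\end{align*}
is open and $\Gamma$-invariant.
We use two facts from \cite{Bowditch}.

First, the stabilizer in $\Gamma$ of any component of $\T$ is elementary, hence amenable
\cite[Section 3.5]{Bowditch}.
Indeed, for $x\in\T$, the limit set of $\Gamma_\mu(x)$ consists of one or two points,
by the Margulis lemma.
It is locally constant in $x$ and is therefore preserved by the stabilizer of the component.

Second, the thick part $\Gamma\backslash(C\setminus\T)$ of the convex core is compact.
This is one of the equivalent definitions of geometric finiteness \cite[Section 5]{Bowditch}.
Hence there is an $s_0>0$ such that
\begin{align}\label{thick}
	C\cap\{r>s_0\} \subseteq \T.
\end{align}

Let $I$ be the disjoint union of $\Gamma$ and the set of components of $\T$,
where $\Gamma$ acts on itself by left translations.
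Then $I$ is a countable $\Gamma$-set with amenable stabilizers.
For $\gamma\in\Gamma$ and a component $U$ of $\T$, define functions on $C$ by
\begin{align*}
	\psi_\gamma(x) &= \max\big(0,\min(1,s_0+2-d(x,\gamma o))\big), \\
	\psi_U(x) &= \min\big(1,d(x,C\setminus U)\big).
\end{align*}
These functions take values in $[0,1]$ and have Lipschitz constant one,
and $\psi_{\gamma i}(\gamma x)=\psi_i(x)$.
Set
\begin{align*}
	N = 1+\big|\{\gamma\in\Gamma \mid d(o,\gamma o)\le2s_0+4\}\big|.
\end{align*}

\begin{lem}\label{hull}
At each point of $C$, at most $N$ of the $\psi_i$ are non-zero and at least one equals one.
All $\psi_i$ are locally constant on $C\cap\{r>s_0+2\}$.
\end{lem}

\begin{proof}
If $\psi_\gamma(x)$ and $\psi_\delta(x)$ are non-zero, then $d(\gamma o,\delta o)\le2s_0+4$.
Since $\psi_U$ vanishes outside $U$, at most one $\psi_U$ is non-zero at $x$.
This gives the bound $N$.

If $r(x)\le s_0+1$, then $\psi_\gamma(x)=1$ for some $\gamma\in\Gamma$.
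If $r(x)>s_0+1$, then the convex set $C\cap B_1(x)$ is contained in $\T$, by \eqref{thick},
and hence in one component $U$ of $\T$.
Then $\psi_U(x)=1$.
In particular, each $\psi_U$ takes only the values zero and one on $C\cap\{r>s_0+1\}$,
and so is locally constant there.
Finally, all $\psi_\gamma$ vanish on $C\cap\{r>s_0+2\}$.
\end{proof}

\subsection{Extension to the whole space}
Let $\pi\colon X\to C$ be the nearest point projection.
It is $\Gamma$-equivariant and has Lipschitz constant one.
Since $K\le-a^2$, Jacobi field comparison shows that $\pi$ has local Lipschitz constant
$1/\cosh(as)$ on the open set $\{d(\cdot,C)>s\}$; see \cite[Section 1.2]{BP1}.

\begin{prop}\label{cutoffs}
If $O$ is geometrically finite, then \cref{asu} holds.
\end{prop}

\begin{proof}
Given $\ve>0$, choose $s>0$ with $1/\cosh(as)\le\ve/2$, and put $s_1=s_0+2+s$.
We claim that each $\psi_i\circ\pi$ has local Lipschitz constant $\ve/2$ on $\{r>s_1\}$.
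Let $r(x)>s_1$.
If $d(x,C)>s$, then the claim holds near $x$ by the choice of $s$.
If $d(x,C)\le s$, then $r(\pi(x))>s_0+2$,
and $\psi_i\circ\pi$ is constant near $x$, by \cref{hull}.

Now define
\begin{align*}
	\chi = \max\big(0,\min(1,\tfrac\ve2(r-s_1-1))\big)
	\quad\text{and}\quad
	\vf_i = \chi\cdot(\psi_i\circ\pi).
\end{align*}
Each $\vf_i$ vanishes on $\{r<s_1+1\}$ and has local Lipschitz constant $\ve$ on $\{r>s_1\}$.
These two open sets cover the geodesic space $X$, so $\vf_i$ has Lipschitz constant $\ve$.
The family is equivariant, since $\chi$ is invariant and $\pi$ is equivariant.
By \cref{hull}, properties (3) and (4) hold with $R=s_1+1+2/\ve$
and with the above $N$, which does not depend on $\ve$.
\end{proof}

This completes the proofs of Theorems \ref{main}, \ref{mainb}, and \ref{mainc}
and of \cref{maind}.

\end{document}
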